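\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\stm}[1]{\medskip\noindent{\it #1}:}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{From Quantum Action Back to the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\noindent The subject of this article is a conjecture which links quantum
mechanics to classical mechanics. Can the sum over all paths be replaced by
a single classical path, if one is free to change the mass and the
potential? Jirari, Kr\"oger, Luo, Moriarty and Rubin \cite{PRL,PLA}
conjectured that it can, and called the modified action the quantum action.
Why does the answer matter? In Ref.\cite{Source} the quantum action at
finite temperature serves as the definition of quantum instantons and of
quantum chaos, so both notions depend on its existence.

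We settle the conjecture for smooth potentials bounded from below, in any
dimension: it holds if and only if the potential is at most quadratic. For
a large class of polynomial potentials, which contains all anharmonic
models of Ref.\cite{Source}, we prove much more. The quantum action does
not exist at any single finite, non-zero temperature, on any open set of
boundary points, whatever quantum potential is tried. We then determine the
exact order to which the conjecture holds approximately at high
temperature, and give an action which attains this order. It yields in
closed form the mass and the couplings which Ref.\cite{Source} obtained
from a fit.

\subsection{Earlier work on the existence of the quantum action}
\noindent Three kinds of results bear on the question. \\

\noindent (i) {\it Limiting cases}. The conjecture is true for the harmonic
oscillator, and in the limit where the transition time $T$ goes to zero.
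Kr\"oger \cite{Kroger} derived from energy conservation a condition for the
existence of the quantum action, and showed that it can be met in imaginary
time when $T\to\infty$ (see also Refs.\cite{Renorm,Compare}). This
condition is our starting point. His solution uses the factorization of the
amplitude into two ground state wave functions, which is lost at finite
$T$. \\

\noindent (ii) {\it Numerical tests}. Huard et al.\ \cite{Huard,Huard2}
asked whether the quantum action is exact for $0<T<\infty$. For the inverse
square potential their fits have relative errors up to about $10^{-3}$.
However, a fit uses finitely many terms of the quantum potential. It can
neither establish nor exclude an exact representation. \\

\noindent (iii) {\it Exactness of the semi-classical propagator}. Semiz and
D\"uzta\c{s} \cite{Semiz} showed in one dimension that the real time
propagator has a position independent modulus only for quadratic
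potentials. Such arguments separate modulus and phase, and use the
Schr\"odinger equation on an interval of times. The applications of the
quantum action are in imaginary time and at one fixed $T$. There the
amplitude has no phase, and a position dependent prefactor could
conceivably be absorbed into the quantum potential. This is the possibility
which has to be excluded.

\section{Quantum Action}
\noindent We put $\hbar=m=k_B=1$ and work in imaginary time, except in
Sect.\ref{sec:real}. Thus $1/T$ is the temperature. Let $V$ be smooth and
bounded from below on $\R^d$. Adding a constant, we take $V\ge0$. Let
$H=-\frac12\Delta+V$ and
\begin{equation}
G_T(x,y)=\langle x|e^{-TH}|y\rangle=e^{-\eta_T(x,y)} .
\end{equation}
With $c=(x+y)/2$ and $\xi=x-y$, the Feynman-Kac formula \cite{Simon} reads
\begin{equation}\label{FK}
G_T(x,y)=\frac{e^{-|\xi|^2/2T}}{(2\pi T)^{d/2}}\;
\mathbb{E}\exp\Big[-T\int ds\,V(c+s\xi+\sqrt T\,b_s)\Big].
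\end{equation}
Integrals over $s$ always run over $[-\frac12,\frac12]$, and $b$ is the
Brownian bridge with covariance
$\Gamma(s,s')=(\frac12+\min(s,s'))(\frac12-\max(s,s'))$ in each component.
The amplitude is smooth and symmetric, and $0<G_T\le(2\pi T)^{-d/2}$.

We say that {\it a quantum action exists at time $T$ on an open set}
$\Omega\subset\R^{2d}$ if there are constants $\tilde m,\tilde Z>0$ and a
function $\tilde V\in C^1(\R^d)$ such that for all $(x,y)\in\Omega$
\begin{equation}\label{Def}
G_T(x,y)=\tilde Z e^{-\tilde\Sigma_T(x,y)},\qquad
\tilde\Sigma_T(x,y)=\min_{\gamma(0)=x,\ \gamma(T)=y}\int_0^T dt\,
\Big(\frac{\tilde m}{2}|\dot\gamma|^2+\tilde V(\gamma)\Big).
\end{equation}
The quantities $\tilde m,\tilde Z,\tilde V$ may depend on $T$ in any way.

\stm{Conjecture \cite{PRL,PLA,Source}} For every $T>0$ a quantum action
exists on $\R^{2d}$.

\medskip
\noindent Let $V_n$ denote the homogeneous part of top degree of a
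polynomial $V$ of degree $n$. We call $V$ {\it exceptional} if
$V_n=\frac12|\nabla u|^2$, where $u\ge0$ is a homogeneous polynomial which
has a real zero other than the origin.

\stm{Theorem 1} Let $V$ be a polynomial of degree $n>2$, bounded from below
and not exceptional. Then there is no $T>0$ and no non-empty open set
$\Omega$ for which a quantum action exists.

\medskip
\noindent A non-negative form has even degree, and its gradient vanishes at
its zeros. Hence Theorem 1 covers every $V$ whose degree is divisible by
four, and every $V$ with $V_n>0$ away from the origin. In particular it
covers all quartic potentials in any dimension, and all anharmonic
polynomials in one dimension.

\stm{Theorem 2} For smooth $V$ bounded from below, the following are
equivalent.

(a) $V$ is a polynomial of degree at most two.

(b) The conjecture holds.

(c) The times $T$ at which a quantum action exists on $\R^{2d}$ have an
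accumulation point in $[0,\infty)$.

\medskip
\noindent How can one exclude all functions $\tilde V$ at once? We first
eliminate $\tilde V$, which leaves a linear wave equation for $\eta_T$ with
an unknown source. Continuation to complex positions shows that the source
is a polynomial. This turns out to be incompatible with the behavior of the
amplitude at large distances. Below, $C$ denotes constants which may change
from line to line, and $B_r$ is the ball of radius $r$ about the origin.

\subsection{Elimination of the quantum potential}
\noindent We write
\begin{equation}
\Box=\Delta_x-\Delta_y=2\nabla_c\cdot\nabla_\xi,\qquad
{\cal E}[\eta]=|\nabla_x\eta|^2-|\nabla_y\eta|^2 .
\end{equation}
Because $H$ commutes with $e^{-TH}$, one has $H_xG_T=H_yG_T$, that is,
\begin{equation}\label{Comm}
{\cal E}[\eta_T]=\Box\eta_T+2V(x)-2V(y).
\end{equation}

\stm{Lemma 1} If a quantum action exists at time $T$ on $\Omega$, then
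\begin{equation}\label{Obs}
\partial_{x_i}\partial_{y_j}\Box\eta_T=0\quad\mbox{on $\Omega$, for all }i,j.
\end{equation}

\stm{Proof} A minimizing path $\gamma$ solves
$\tilde m\ddot\gamma=\nabla\tilde V(\gamma)$, so
$\frac{\tilde m}2|\dot\gamma|^2-\tilde V(\gamma)$ is constant along it.
Move its end points by adding to $\gamma$ an affine function of $t$. The
action of the new path is an upper bound for the smooth function
$\tilde\Sigma_T=\eta_T+\log\tilde Z$, with equality at $(x,y)$. So the
gradients agree there:
$\nabla_x\tilde\Sigma_T=-\tilde m\dot\gamma(0)$ and
$\nabla_y\tilde\Sigma_T=\tilde m\dot\gamma(T)$. This gives Kr\"oger's
condition \cite{Kroger},
\begin{equation}\label{Energy}
{\cal E}[\tilde\Sigma_T]=2\tilde m\big(\tilde V(x)-\tilde V(y)\big).
\end{equation}
Comparison with Eq.(\ref{Comm}) gives Eq.(\ref{Obs}). \eop

\subsection{Transition amplitude at complex positions}
\noindent We use the standard interior estimate for the heat equation,
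\begin{equation}\label{Interior}
|\nabla w(x,t)|\le C\Big(\delta^{-1}\sup|w|
+\delta\sup\big|(\partial_t-\tfrac12\Delta)w\big|\Big),
\end{equation}
with suprema over $(x+B_\delta)\times[t-\delta^2,t]$. It holds for weak
solutions with bounded right hand side, and $\nabla w$ is then continuous.

\stm{Lemma 2} Let $P$ be a polynomial of degree $n\ge1$ on $\R^N$, and let
$|a(t)|\le1$. Let $\psi$ be a continuous weak solution of
$\partial_t\psi=\frac12\Delta\psi-a(t)P\psi$ on $\R^N\times[t_0-\tau,t_0]$,
with $|\psi|\le1$. Then $\psi(\cdot,t_0)$ extends to an entire function,
and
\[
|\psi(z,t_0)|\le C\exp(C|z|^{n+1}),\qquad z\in\C^N,
\]
where $C$ depends only on $P$ and $\tau$.

\stm{Proof} Fix $r>0$ and an integer $k\ge1$. Put
$\delta=\min(1,\sqrt\tau)\,k^{-n/(n+1)}$, so that $k\delta^2\le\tau$ and
$\delta^2(1+k\delta)^{2n}\le4^n$. For $0\le j\le k$ let $M_j$ be the
supremum of $\delta^j|\partial^\alpha\psi|$ over all spatial derivatives of
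order $|\alpha|=j$ and over the cylinder
$B_{r+(k-j)\delta}\times[t_0-(k-j)\delta^2,t_0]$. On these cylinders all
derivatives of $P$ are bounded by $C_r(1+k\delta)^n$. Apply
Eq.(\ref{Interior}) to $w=\partial^\alpha\psi$ and use the Leibniz rule:
\[
M_{j+1}\le CM_j+C_r\,\delta^2(1+k\delta)^n
\sum_{l=0}^{\min(n,j)}(k\delta)^lM_{j-l}\le C_r\max_{i\le j}M_i .
\]
Hence $|\partial^\alpha\psi(\cdot,t_0)|\le C_r^k\,k^{kn/(n+1)}$ on $B_r$
for $|\alpha|=k$. The Taylor series at the origin therefore converges to
$\psi$ on every $B_r$. Its term of degree $k$ is at most
$(C|z|)^kk^{-k/(n+1)}$, and summing over $k$ gives the bound. \eop

\stm{Lemma 3} Let $V$ be a non-constant polynomial, and let Eq.(\ref{Obs})
hold on a non-empty open set. Then there is a polynomial $f$ such that
\begin{equation}\label{Wave}
\Box\eta_T=f(x)-f(y)\quad\mbox{on all of }\R^{2d}.
\end{equation}

\stm{Proof} Lemma 2 applies to a multiple of $G_{2t}(x,y)$ for
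$T/4\le t\le T/2$, with $N=2d$ and $P=V(x)+V(y)$. Thus $G=G_T$ is entire
and of finite order on $\C^{2d}$.

We claim that there is no $x_0\in\C^d$ with $G(x_0,\cdot)\equiv0$. Suppose
there is one. Since $e^{-tH}$ maps $L^2$ to $L^\infty$, Lemma 2 shows that
$\ell_t(\varphi)=(e^{-tH}\varphi)(x_0)$ is a bounded functional on $L^2$.
By assumption $\ell_T$ vanishes on functions of compact support, so
$\ell_T=0$. Now $\ell_T=\ell_t\circ e^{-(T-t)H}$, and $e^{-(T-t)H}$ has
dense range. Hence $\ell_t=0$ for $0<t<T$. The function $\psi_t=e^{-tH}1$
is the pointwise limit on $\R^d$ of $e^{-tH}1_{B_r}$ as $r\to\infty$. By
Lemma 2 and Vitali's theorem the convergence extends to $\C^d$, so
$\psi_t(x_0)=0$. On the other hand, put $\psi_t=1$ for $t\le0$. Then Lemma
2 applies with $a=1_{t>0}$ and $\tau=1$, and gives bounds independent of
$t$. As $t\to0$ we have $\psi_t\to1$ on $\R^d$, hence $\psi_t(x_0)\to1$.
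This contradiction proves the claim.

Writing $z=(x,y)$, the function
\begin{equation}\label{hDef}
h=\Box\eta_T=\sum_{j=1}^{2d}\pm\Big[\Big(\frac{\partial_jG}{G}\Big)^2
-\frac{\partial_j^2G}{G}\Big]
\end{equation}
is holomorphic on the connected set $\{G\ne0\}$, and Eq.(\ref{Obs}) extends
to that set. By the claim, for each $x\in\C^d$ the set $\{y:G(x,y)\ne0\}$
is non-empty and connected. So $\nabla_xh$ is independent of $y$, and is
holomorphic near every $x\in\C^d$. It is the gradient of an entire function
$f$. Since $h$ is antisymmetric, $h=f(x)-f(y)$. In particular $h$ is entire.

We now use Vitter's lemma on the logarithmic derivative \cite{Vitter}: if
$\Phi\not\equiv0$ is entire and of finite order on $\C^N$, the mean of
$\log^+|\partial_j\Phi/\Phi|$ over the sphere $|z|=r$ is $O(\log r)$, for
$r$ outside a set of finite measure. Apply it to $G$ and to those
$\partial_jG$ which do not vanish identically. By Eq.(\ref{hDef}), the mean
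of $\log^+|h|$ is $O(\log r)$ along a sequence $r\to\infty$. As $\log^+|h|$
is subharmonic, the Poisson formula gives $|h|\le r^C$ on $|z|\le r/2$
along this sequence. By Cauchy's estimates $h$ is a polynomial, and so is
$f$. \eop

\subsection{Transition amplitude at large distances}
\noindent Let $V\ge0$ be a polynomial of degree $n>2$, and put $p=n/2+1$,
so that $2<p<n$. Consider the Agmon distance \cite{Agmon} of the leading
form,
\begin{equation}
u(x)=\inf\int_\alpha\sqrt{2V_n}\,|d\alpha| ,
\end{equation}
where $\alpha$ runs over the paths from $x$ to $0$. The function $u\ge0$ is
locally Lipschitz and homogeneous of degree $p$, and
\begin{equation}\label{uBound}
|\nabla u|\le\sqrt{2V_n}\quad\mbox{a.e.},\qquad
u(x)\le|x|\sqrt{2V_n(x)} .
\end{equation}
The second bound comes from the straight path.

\stm{Lemma 4} For fixed $T$ one has $|\eta_T|\le C(1+|x|+|y|)^p$, and
\[
\eta^R(x,y):=R^{-p}\eta_T(Rx,Ry)\longrightarrow u(x)+u(y)
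\quad\mbox{in }L^1_{loc}\mbox{ as }R\to\infty .
\]

\stm{Proof} Shift the bridge in Eq.(\ref{FK}) by the Cameron-Martin formula
and apply Jensen's inequality. For any path $\gamma$ which joins the two
end points, this gives
\[
\eta_T\le\frac d2\log(2\pi T)+\int_0^Tdt\,\Big(\frac12|\dot\gamma|^2
+\mathbb{E}\,V\big(\gamma+\sqrt T\,b_{1/2-t/T}\big)\Big).
\]
Let $\alpha(t)$, $0\le t\le\theta$, lead from $x$ to $0$. Let $\gamma$
first follow $R\alpha(R^{p-2}t)$, then rest at the origin, and finally go
out to $Ry$ in the same manner. The first part takes a time which tends to
zero, and contributes
$R^p\int_0^\theta dt\,(\frac12|\dot\alpha|^2+V_n(\alpha))+o(R^p)$. The rest
at the origin contributes $O(1)$. The infimum of the last integral over
$\alpha$ and $\theta$ is $u(x)$, as one sees by running through a path with
speed $\sqrt{2V_n+\epsilon}$. Hence $\limsup\eta^R\le u(x)+u(y)$ pointwise.
Straight paths with $\theta=1$, together with
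$\eta_T\ge\frac d2\log(2\pi T)$, give the stated bound on $|\eta_T|$.

For the opposite inequality we use exponential weights, following Agmon and
Davies \cite{Agmon,Davies}. For $0<\epsilon<1$ and $L>0$ let
\[
w(x)=(1-\epsilon)\min\big\{(u(x)-\epsilon)_+,\ \epsilon\log^+(L/|x|)\big\}.
\]
This Lipschitz function has compact support, on which $u\ge\epsilon$. By
Eq.(\ref{uBound}), on the support $\sqrt{2V_n}\ge\epsilon/|x|\ge\epsilon/L$
and $|\nabla w|\le(1-\epsilon)\sqrt{2V_n}$. Put
$\phi_t(x)=(2t/T-1)R^pw(x/R)$. Since $n=2p-2>p$ and $V\ge0$, for large $R$
one has $\partial_t\phi+\frac12|\nabla\phi|^2\le V$ almost everywhere. For
$\psi_t=e^{-tH}\varphi$ it follows that
\[
\frac{d}{dt}\|e^{\phi_t}\psi_t\|^2\le2\int dx\,
\Big(\partial_t\phi+\frac12|\nabla\phi|^2-V\Big)e^{2\phi}|\psi_t|^2\le0 .
\]
As $\phi_0=-\phi_T$, the operator $e^{\phi_T}e^{-TH}e^{\phi_T}$ has norm at
most one. Take its expectation value in the indicator function of $B_{rR}$.
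For large $R$, the mean of $\exp[\phi_T(x)+\phi_T(y)-\eta_T(x,y)]$ over
$B_{rR}\times B_{rR}$ is then at most $1/|B_{rR}|\le1$. By Jensen's
inequality,
\[
\int_{B_r\times B_r}\eta^R\ \ge\ \int_{B_r\times B_r}\big(w(x)+w(y)\big).
\]
Let $R\to\infty$, then $L\to\infty$, then $\epsilon\to0$, so that $w\to u$.
Together with the pointwise upper bound and the local boundedness of
$\eta^R$, this gives convergence in $L^1(B_r\times B_r)$. \eop

\subsection{Quantum action at fixed temperature}
\noindent We now prove Theorem 1. Suppose that Eq.(\ref{Obs}) holds on a
non-empty open set, and that $V$ is not exceptional. We derive a
contradiction in four steps. We use twice that a function of polynomial
growth with polynomial Laplacian is a polynomial, its Fourier transform
being supported at the origin. \\

\noindent (i) {\it The Agmon distance is a polynomial}. By Lemma 3,
$\Box\eta^R=R^{2-p}(f(Rx)-f(Ry))$ is a polynomial of bounded degree. By
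Lemma 4 it converges as a distribution to $\Delta u(x)-\Delta u(y)$. Hence
$\Delta u$ is a polynomial, and so is $u$. For $0<\delta<|x|$ every path
from $x$ to $0$ crosses the sphere $|x'-x|=\delta$, so
\[
u(x)\ge\min_{|x'-x|=\delta}u(x')+\delta\min_{x+B_\delta}\sqrt{2V_n}.
\]
Letting $\delta\to0$ and using Eq.(\ref{uBound}), we get
$V_n=\frac12|\nabla u|^2$. If $n$ is divisible by four this is already a
contradiction, since $u$ would be a non-zero, non-negative form of odd
degree. In general, as $V$ is not exceptional, $u>0$ away from the origin.
By Eq.(\ref{uBound}) the same holds for $V_n$. \\

\noindent (ii) {\it The remainder is bounded}. We may now use the theorem
of Davies and Simon on intrinsic ultracontractivity \cite{DS,Davies}. If
$C^{-1}|x|^n-C\le V\le C(1+|x|)^n$ with $n>2$, and $\psi_{gr}>0$ is the
normalized ground state, then for every $t>0$
\begin{equation}\label{IU}
C_t^{-1}\,\psi_{gr}(x)\psi_{gr}(y)\le G_t(x,y)\le
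C_t\,\psi_{gr}(x)\psi_{gr}(y).
\end{equation}
The ground state energy $E_{gr}$ is non-negative, so the upper bound for
one $t$ persists for all later times. With $u_0=-\log\psi_{gr}$, the
function $\rho_0=\eta_T-u_0(x)-u_0(y)$ is bounded. Average Eq.(\ref{Wave})
over $y$ with the weight $r^{-d}\chi(y/r)$, where $\chi\ge0$ is a test
function of integral one. If $\bar\rho_r(x)$ denotes the average of
$\rho_0$, we obtain
\[
\Delta(u_0+\bar\rho_r)=f+\mbox{const}(r)+O(r^{-2}).
\]
Let $\bar\rho$ be a weak-$*$ limit point in $L^\infty$ as $r\to\infty$.
Then $F=u_0+\bar\rho$ satisfies $\Delta F=f+\mbox{const}$. It has
polynomial growth by Lemma 4, so it is a polynomial. We conclude that
$e^{-F}/\psi_{gr}$ lies between two positive constants, and that
\begin{equation}\label{Rho}
\eta_T=F(x)+F(y)+\rho(x,y),\qquad \rho\mbox{ bounded},\qquad\Box\rho=0 .
\end{equation}
By Lemma 4 the leading form of $F$ is $u$. \\

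\noindent (iii) {\it The remainder becomes constant in one direction}. Let
$\omega$ minimize $u$ on the unit sphere. The function
$u(x)-u(\omega)|x|^p$ is non-negative and vanishes at $\omega$. Since
$u(\omega)>0$, the Hessian matrix $u_{ij}(\omega)$ is positive definite.

Insert Eq.(\ref{Rho}) into Eq.(\ref{Comm}), and use
$\Box(\rho^2)=2{\cal E}[\rho]$. With the polynomial $A=2f+4V-2|\nabla F|^2$
one finds
\[
4\big(\nabla F(x)\cdot\nabla_x-\nabla F(y)\cdot\nabla_y\big)\rho
+\Box(\rho^2)=A(x)-A(y).
\]
Apply $\Box$, and let
$K=[\Delta,\nabla F\cdot\nabla]
=2F_{ij}\partial_i\partial_j+\nabla\Delta F\cdot\nabla$,
with summation over repeated indices. Since $\Box\rho=0$,
\begin{equation}\label{Elliptic}
4(K_x+K_y)\rho+\Box^2(\rho^2)=\Delta A(x)+\Delta A(y).
\end{equation}
Put $\rho_r(x,y)=\rho(x,y+r\omega)$, and let $\rho_\infty$ be a weak-$*$
limit along a sequence $r\to\infty$. Apply $\nabla_x$ to
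Eq.(\ref{Elliptic}), which removes $\Delta A(y)$. Then shift $y$ by
$r\omega$ and divide by $r^{p-2}$. Because $\rho$ is bounded, all terms
tend to zero as distributions, except the second order part of $K_y$. Hence
\[
u_{ij}(\omega)\,\partial_{y_i}\partial_{y_j}\nabla_x\rho_\infty=0 .
\]
After integration against a test function in $x$, $\nabla_x\rho_\infty$ is
thus a bounded solution in $y$ of an elliptic equation with constant
coefficients. By Liouville's theorem it does not depend on $y$. So
$\rho_\infty$ is the sum of a bounded function of $x$ and a bounded
function of $y$. As $\Box\rho_\infty=0$, both have constant Laplacian, and
therefore $\rho_\infty$ is constant.

We need pointwise convergence. The function $G_t(x,y)/\psi_{gr}(y)$ is
annihilated by $\partial_t+H_x$. Hence Eqs.(\ref{Interior},\ref{IU}) show
that $\nabla_x\rho$ is bounded for $x$ in a compact set, uniformly in $y$.
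For a test function $\chi(x,y)\ge0$,
\[
\int\chi|\nabla_y\rho_r|^2=\int\chi|\nabla_x\rho_r|^2
-\frac12\int\rho_r^2\,\Box\chi .
\]
So $\rho_r$ is bounded in $H^1_{loc}$. By Rellich's theorem a subsequence
converges almost everywhere. By Fubini's theorem there are points $y_j$
with $|y_j|\to\infty$ such that $\rho(x,y_j)$ tends to a constant for
almost all $x$. \\

\noindent (iv) {\it The contradiction}. Let
$g_t^{(j)}=G_t(\cdot,y_j)/\psi_{gr}(y_j)$, which is bounded by
$C_t\psi_{gr}$. By step (iii) and dominated convergence, a subsequence of
$g_T^{(j)}$ converges in $L^2$ to a positive multiple $g$ of $e^{-F}$. For
$0<t<T$ let $g_t$ be a weak limit point in $L^2$ of $g_t^{(j)}$ along this
subsequence. Then $e^{-(T-t)H}g_t=g$.

Taking $t=T/3$, we get $Hg=e^{-TH/3}\varphi$ with
$\varphi=He^{-TH/3}g_{T/3}\in L^2$. So Eq.(\ref{IU}) gives
$|Hg|\le C\psi_{gr}\le Cg$. But
$Hg/g=V+\frac12\Delta F-\frac12|\nabla F|^2$ is a polynomial, and being
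bounded it is constant. Thus $g$ is a positive eigenfunction, hence a
multiple of $\psi_{gr}$. Since $e^{-(T-t)H}$ is injective, each $g_t$ is
also a multiple of $\psi_{gr}$. From
$\langle\psi_{gr},g_t^{(j)}\rangle=e^{-tE_{gr}}$ we obtain
\begin{equation}\label{Instant}
g_t=e^{-tE_{gr}}\psi_{gr}\qquad(0<t<T).
\end{equation}
In words, a particle released at infinity would relax to the ground state
in no time. To exclude this, take a test function $\chi\ge0$,
$\chi\not\equiv0$, on $\R^d$. Then $|H\chi|\le C\psi_{gr}$, and
$\chi(y_j)=0$ for large $j$. Therefore
\[
\langle\chi,g_t^{(j)}\rangle=-\frac1{\psi_{gr}(y_j)}\int_0^tdt'\,
\big(e^{-t'H}H\chi\big)(y_j)\le Ct ,
\]
with $C$ independent of $t$ and $j$. For small $t$ this contradicts
Eq.(\ref{Instant}). In view of Lemma 1, Theorem 1 is proved. \eop

\subsection{Quantum action at high temperature}
\noindent We return to smooth $V\ge0$. Write $q=\Delta V$,
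$D=\xi\cdot\nabla_c$ and
\[
I[V]=\int\!\!\int ds\,ds'\,\Gamma(s,s')\,
\nabla V(c+s\xi)\cdot\nabla V(c+s'\xi).
\]
The familiar short time expansion reads, locally uniformly in $(x,y)$,
\begin{equation}\label{Short}
\eta_T=\frac d2\log(2\pi T)+\frac{|\xi|^2}{2T}
+\sum_{k=1}^4T^k\sigma_k(x,y)+O(T^5),
\end{equation}
with smooth coefficients, of which the first three are
\begin{eqnarray}
\sigma_1&=&\int ds\,V(c+s\xi),\qquad
\sigma_2=\frac12\int ds\,(\tfrac14-s^2)\,q(c+s\xi),\nonumber\\
\sigma_3&=&-\frac12I[V]+\frac18\int ds\,(\tfrac14-s^2)^2\,\Delta q(c+s\xi).
\end{eqnarray}
To obtain it, restrict the expectation in Eq.(\ref{FK}) to
$\sqrt T\sup|b|\le1$. Since $V\ge0$, the error is exponentially small.
Taylor expand in $\sqrt T$, where odd powers drop out by the symmetry
$b\to-b$, and take the logarithm. The term $I[V]$ comes from the variance
of the exponent, and the other terms shown come from its mean. For
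polynomial $V$ one may differentiate under the expectation, so
Eq.(\ref{Short}) then also holds for derivatives in $x$ and $y$.

\stm{Proof of Theorem 2} If (a) holds, the path integral is Gaussian and
Eq.(\ref{Def}) holds with $\tilde m=1$, $\tilde V=V$. Clearly (b) implies
(c). Assume (c), and for a test function $\chi(x,y)$ put
\[
\Theta(T)=\int\eta_T\,\partial_{x_i}\partial_{y_j}\Box\chi .
\]
The representation
$G_T(x,y)=\langle G_\epsilon(x,\cdot),e^{-(T-2\epsilon)H}G_\epsilon(y,\cdot)\rangle$
shows that $G_T$ is holomorphic and uniformly bounded for
$\mbox{Re}\,T>2\epsilon$. For real $T$ it has a positive lower bound on the
support of $\chi$. So $\Theta$ is real analytic on $(0,\infty)$. By
Eq.(\ref{Short}), $\Theta=T\Theta_1+O(T^2)$, where $\Theta_1$ is the same
integral with $\sigma_1$ in place of $\eta_T$. By Lemma 1 the zeros of
$\Theta$ accumulate either at $0$, or at a positive time, in which case
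$\Theta\equiv0$. In both cases $\Theta_1=0$. Thus the mixed derivatives of
the antisymmetric function $\Box\sigma_1$ vanish, and for some smooth $f$
\[
\Box\sigma_1=2\int ds\,s\,q(c+s\xi)=f(c+\xi/2)-f(c-\xi/2).
\]
The terms of first and third order in $\xi$ give
\[
\tfrac16Dq=Df,\qquad\tfrac1{240}D^3q=\tfrac1{24}D^3f=\tfrac1{144}D^3q .
\]
Hence $D^3q=0$, and $\Delta V$ is a polynomial of degree at most two. So
$V$ is a polynomial of degree at most four plus a harmonic function. The
latter is bounded from below by $-C(1+|x|)^4$, and by the one-sided
Liouville theorem it is itself a polynomial of degree at most four. Degree
three is impossible for $V\ge0$, and degree four is excluded by Theorem 1.
This proves (a). \eop

\subsection{Construction of the best approximate quantum action}
\noindent If the quantum action does not exist, why do the fits work so
well? Call $\tilde m(T)>0$, $\tilde V(x,T)$ a {\it regular family} if both
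are smooth for $0\le T\le T_0$ and $\tilde V$ is bounded from below. Its
{\it error} is $\eta_T-\tilde\Sigma_T+\log\tilde Z(T)$, where $\tilde Z(T)$
may be chosen freely. Orders of the error refer to $T\to0$ and are meant
uniformly on each compact subset of $\R^{2d}$.

\stm{Theorem 3} Let $V$ be smooth, bounded from below, and not a polynomial
of degree at most two.

(a) Suppose that $\partial_i\partial_j\Delta V=\kappa\,\delta_{ij}$ with a
constant $\kappa$. Then $V$ is a quartic polynomial, and the family
\begin{equation}\label{Best}
\tilde m=1-\frac{\kappa T^3}{360},\qquad\tilde V=V+\frac T{12}\Delta V
\end{equation}
has error $O(T^4)$. No regular family has error $o(T^4)$. Every regular
family with error $o(T^2)$ agrees with Eq.(\ref{Best}) up to $O(T^4)$ in
$\tilde m$, and up to a constant and $O(T^2)$ in $\tilde V$.

(b) In all other cases the classical action has error $O(T^2)$, and no
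regular family has error $o(T^2)$.

\medskip
\noindent The term $T\Delta V/12$ is the Wigner-Kirkwood correction
\cite{WK}, which is well known for $x=y$. The theorem says when it extends
to all pairs $x,y$, which mass is then needed, and that the resulting order
cannot be improved.

\stm{Proof} For a regular family, the path $c+s\xi+\zeta(s)$ with
$\zeta(\pm\frac12)=0$ has the action
\[
\frac{\tilde m|\xi|^2}{2T}+\int ds\,\Big(\frac{\tilde m}{2T}|\zeta'|^2
+T\,\tilde V(c+s\xi+\zeta)\Big).
\]
Comparison with $\zeta=0$ shows that a minimizer has $\zeta=O(T)$. It
solves $\tilde m\zeta''=T^2\nabla\tilde V$. By the implicit function
theorem it is therefore unique for small $T$, of size $O(T^2)$, and smooth
in $(x,y,T)$ down to $T=0$. Thus $T\tilde\Sigma_T$ is smooth too.
Linearizing $\tilde V$ in $\zeta$ changes the action by $O(T^5)$, and gives
\begin{equation}\label{ShortCl}
\tilde\Sigma_T=\frac{\tilde m|\xi|^2}{2T}+T\int ds\,\tilde V(c+s\xi)
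-\frac{T^3}{2\tilde m}I[\tilde V]+O(T^5).
\end{equation}
In particular the classical action has error $O(T^2)$.

Let $\mu_k$ and $U_k(x)$ be the Taylor coefficients in $T$ of $\tilde m$
and $\tilde V$, and suppose that the error is $o(T^2)$. Compare
Eqs.(\ref{Short},\ref{ShortCl}) order by order, first at $\xi=0$ and then
for general $\xi$. Up to additive constants in the $U_k$, one finds
$\mu_0=1$, $\mu_1=\mu_2=0$, $U_0=V$, $U_1=q/12$, and
\begin{equation}\label{Match}
\int ds\,\Big(\frac1{24}-\frac{s^2}2\Big)q(c+s\xi)=\frac{\mu_3}2|\xi|^2 .
\end{equation}
The left side is $-D^2q/720+O(|\xi|^4)$. Hence
$\partial_i\partial_jq=-360\mu_3\delta_{ij}$. This proves (b) and the last
statement of (a).

Now assume the hypothesis of (a). As in the proof of Theorem 2, $V$ is
quartic. Its leading form satisfies $V_4\ge0$ and
$\Delta V_4=\kappa|x|^2/2$, so $\kappa>0$ by the divergence theorem. Thus
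Eq.(\ref{Best}) is a regular family. For it Eq.(\ref{Match}) holds exactly,
because $q$ is quadratic. The terms of order $T^3$ agree up to a constant,
because $\Delta q$ is constant. So the error is $O(T^4)$.

Suppose finally that some regular family has error $o(T^4)$. The expansions
of $\eta_T$ and $\tilde\Sigma_T$ then agree through order $T^4$, up to
constants. Their gradients are $O(1/T)$ and differ by $O(T^5)$, so
${\cal E}[\eta_T]-{\cal E}[\tilde\Sigma_T]=O(T^4)$. The terms of order
$T^3$ in Eqs.(\ref{Comm},\ref{Energy}) show that $\Box\sigma_3$ has the
form $f(x)-f(y)$. Its homogeneous part of degree four gives
\begin{equation}\label{Sep}
\nabla_c\cdot\nabla_\xi\,I[V_4]=f_4(x)-f_4(y)
\end{equation}
for some quartic form $f_4$. With $A_j=D^j\nabla V_4(c)$, integration over
$s$ and $s'$ yields
\[
I[V_4]=\frac{|A_0|^2}{12}+\frac{|A_1|^2}{720}+\frac{A_0\cdot A_2}{240}
+\frac{A_1\cdot A_3}{20160}+\frac{|A_2|^2}{16128}+\mbox{const}\,|A_3|^2 .
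\]
Choose $e$ with $V_4(e)>0$, and put
\[
P=4\sum_{i,j}\big(\partial_i\partial_jV_4(e)\big)^2,\qquad
Q=6\,\nabla V_4(e)\cdot\nabla\Delta V_4(e)=24\kappa V_4(e)>0 .
\]
Apply $\nabla_c\cdot\nabla_\xi$ and then set $c=\lambda e$, $\xi=\nu e$.
The first and last terms give zero. The four products in between give, in
order,
\[
(P+Q)\lambda^3\nu,\quad(P+Q/3)\lambda^3\nu,\quad(3P+Q)\lambda\nu^3,\quad
4(P+Q)\lambda\nu^3 .
\]
So Eq.(\ref{Sep}) becomes
\[
\frac{2P+Q}{360}\,\lambda^3\nu+\frac{4P+3Q}{10080}\,\lambda\nu^3
=f_4(e)\,(4\lambda^3\nu+\lambda\nu^3).
\]
This requires $5P+2Q=0$, which is impossible. \eop

\subsection{Quantum action in real time}\label{sec:real}
\noindent In real time the conjecture asserts that, for a fixed initial
point, the amplitude is $\tilde Z(T)e^{i\tilde\Sigma(x,T)}$ with real
$\tilde\Sigma$. This case is simpler. The following extends the conclusion
of Ref.\cite{Semiz} to any dimension, for potentials bounded from below.

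\stm{Proposition} Let $\tilde Z(T)\ne0$ and the real function
$\tilde\Sigma(x,T)$ be smooth for $x\in\R^d$ and $T$ in some open interval.
If $\psi=\tilde Ze^{i\tilde\Sigma}$ solves $i\partial_T\psi=H\psi$, then
$V$ is at most quadratic.

\stm{Proof} The imaginary and real parts of the equation are
\[
\Delta\tilde\Sigma=-2\,\mbox{Re}\frac{\tilde Z'}{\tilde Z},\qquad
\frac12|\nabla\tilde\Sigma|^2+V=-\partial_T\tilde\Sigma
-\mbox{Im}\frac{\tilde Z'}{\tilde Z}.
\]
By the first equation the Laplacian of $\partial_T\tilde\Sigma$ is constant
in $x$, so its mean over the sphere $|x|=r$ is $O(r^2)$. By the second
equation and $V\ge0$, the same holds for $|\nabla\tilde\Sigma|^2$. The
components of $\nabla\tilde\Sigma$ are harmonic, hence affine. So
$\tilde\Sigma$ is at most quadratic in $x$ for each $T$, and by the second
equation so is $V$. \eop

\section{Quantum Instantons}
\noindent In Refs.\cite{PLA,Source} the quantum instanton is defined as the
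instanton of the quantum action, and is studied for the double well
$V=\frac12(x^2-1)^2$. By Theorem 1, this potential has no exact quantum
action for any $0<T<\infty$. The definition does make sense asymptotically.
Theorem 3(a) applies with $\kappa=12$, and gives
\begin{equation}
\tilde m=1-\frac{T^3}{30},\qquad
\tilde V=\frac12(x^2-\tilde a^2)^2+\mbox{const},\qquad
\tilde a^2=1-\frac T2 .
\end{equation}
For small $T$ the instanton of this action is
$\tilde a\tanh(\tilde at/\sqrt{\tilde m})$. The minima have moved inward,
and the barrier has dropped from $\frac12$ to $\frac12(1-T/2)^2$. This is
the softening observed numerically in Ref.\cite{PLA}. By Theorem 3, the
change of the potential to first order in $T$ is the same for every regular
family with error $o(T^2)$.

\section{Quantum Chaos}
\noindent The model used in Ref.\cite{Source} to study quantum chaos is the
Pullen-Edmonds potential
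\begin{equation}
V=v_{2+2}(x_1^2+x_2^2)+v_{22}\,x_1^2x_2^2,\qquad v_{2+2},\,v_{22}>0 .
\end{equation}
It is quartic, so Theorem 1 applies. The same is true of the pure
$x_1^2x_2^2$ potential.

The ansatz of Ref.\cite{Source} also contains a term $\dot x_1\dot x_2$.
Could a positive definite mass matrix $M$ restore exactness? It cannot. The
proof of Lemma 1 would show that the mixed derivatives of
\[
\nabla_x\eta_T\cdot M^{-1}\nabla_x\eta_T
-\nabla_y\eta_T\cdot M^{-1}\nabla_y\eta_T
\]
vanish on $\Omega$, hence everywhere by analyticity. Now $\eta_T$ is
invariant under the symmetries of the square, acting on $x$ and $y$
together. Averaging over them replaces $M^{-1}$ by a positive multiple of
the identity. By Eq.(\ref{Comm}) we are back at Eq.(\ref{Obs}), which is
all that the proof of Theorem 1 used.

\subsection{Poincar\'e sections in 2 dimensions}
\noindent Here $\Delta V=4v_{2+2}+2v_{22}|x|^2$, so Theorem 3(a) applies
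with $\kappa=4v_{22}$. The optimal order $T^4$ is attained without any new
terms in the potential, by
\begin{equation}\label{PE}
\tilde m=1-\frac{v_{22}T^3}{90},\qquad
\tilde v_{2+2}=v_{2+2}+\frac{v_{22}T}6,\qquad\tilde v_{22}=v_{22}.
\end{equation}
For $v_{2+2}=0.5$, $v_{22}=0.05$ and $T=0.5$, these formulas compare with
the published fit as follows.
\begin{center}
\begin{tabular}{lll}
 & Eq.(\ref{PE}) & fit of Ref.\cite{Source}\\ \hline
$\tilde m$ & $0.99993$ & $0.9998(2)$\\
$\tilde v_{2+2}$ & $0.50417$ & $0.5098(63)$\\
$\tilde v_{22}$ & $0.05$ & $0.0523(15)$
\end{tabular}
\end{center}
The first two agree within the quoted error, the third within twice that
error. The remaining non-constant terms of the ansatz vanish in
Eq.(\ref{PE}). Of these, only the fitted coefficient $0.0105(31)$ of
$x_1x_2$ differs from zero by more than twice its error, and this term
breaks the symmetry $x_1\to-x_1$ of the amplitude.

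The dynamics of Eq.(\ref{PE}) can be identified exactly. Drop the additive
constant in $\tilde V$, and put $\lambda^2=\tilde v_{2+2}/v_{2+2}$. Then
$\tilde V(\lambda X)=\lambda^4V(X)$. So the real time trajectories are
$x(t)=\lambda X(\lambda t/\sqrt{\tilde m})$, where $X$ is a trajectory of
the classical action. Up to a rescaling of the axes, the Poincar\'e section
of Eq.(\ref{PE}) at energy $E$ above the potential minimum is therefore the
classical section at the lower energy
\begin{equation}
E_{cl}=E\,\Big(1+\frac{v_{22}T}{6v_{2+2}}\Big)^{-2}.
\end{equation}
For the parameters above $E_{cl}=(120/121)^2E$, a shift of less than two
percent. This fits the small differences between the two sets of sections
reported in Ref.\cite{Source}. The shift is toward the harmonic regime, in
line with the weaker chaos found numerically in Ref.\cite{Weaker} and
discussed in terms of the flow of parameters in Ref.\cite{Why}.

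\section{Discussion}
\noindent Among smooth potentials bounded from below, the quantum action
conjecture characterizes the quadratic ones. For non-exceptional anharmonic
polynomials, which include all quartic ones, it fails at every
$0<T<\infty$ and on every open set of boundary points. This does not
conflict with the results for $T\to0$ and $T\to\infty$, but shows that they
hold only in the limit. One question is not settled here. For exceptional
polynomials and for non-polynomial potentials, Theorem 2 still allows
isolated times at which a quantum action exists, finitely many in each
bounded interval. We know of no example.

As an approximation at high temperature, the quantum action gains exactly
two orders in $T$ over the classical action for quartic potentials whose
Laplacian has an isotropic Hessian. For all other anharmonic potentials it
gains no order. The double well and the Pullen-Edmonds potential both
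belong to the special class, so the quality of the fits for these two
models should not be taken as typical.

\end{document}
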